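# Kuramoto model with inertia and noise: A proof of the nonequilibrium first-order transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** With inertia and noise, the Kuramoto model is believed to synchronize through a nonequilibrium first-order transition. The evidence comes from simulations and from bifurcations of the continuum equation. Neither determines the stationary probability measure of a large system. Here we study that measure directly, for unimodal frequency distributions. We first prove that, wherever the bifurcation is subcritical, the stationary order parameter cannot grow continuously from zero, and its variance at the transition does not vanish with the system size. We then prove that, near a tricritical point, incoherence coexists with an ordered phase strictly beyond its linear stability threshold. For a class of distributions that includes the Gaussian and the Lorentzian, the first result applies at every inertia if the temperature is low, and at every temperature below the equilibrium critical one if the inertia is large. The second applies in an interval of temperatures for all small and all large inertia.

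## 1. Introduction

Oscillators with different natural frequencies may adopt a common rhythm when they interact, and the Kuramoto model is the standard setting in which to study this effect [1]. With noise [2] and inertia [3,4], it has three parameters: a moment of inertia $m$, a temperature $T$, and the width $\sigma$ of the frequency distribution. For $\sigma\neq0$, detailed balance fails, and no free energy is available to decide which phase is observed.

Gupta, Campa and Ruffo [5,6] proposed a phase diagram with a surface of first-order transitions $\sigma_c(m,T)$, lying strictly above the stability threshold $\sigma^{\rm inc}(m,T)$ of the incoherent state. They obtained $\sigma^{\rm inc}$ analytically and inferred the order of the transition from simulations. They left open a justification in terms of the large deviations of the stationary state.

Later analytical work has concerned the continuum limit. Subcritical bifurcations, already found in [4], were studied by matrix continued fractions [7], without noise [8], and at small inertia [9]. These studies also show that the bifurcation can be supercritical. Most recently, Kostin and Smirnov obtained the cubic response at any inertia [10].

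A bifurcation diagram, however, refers to taking $N\to\infty$ before $t\to\infty$, where $N$ is the number of oscillators. The stationary state requires the opposite order. For mean-field systems there are large deviation principles on finite time intervals [11], results on metastable confinement [12], and variational or perturbative descriptions of stationary measures [13,14]. To our knowledge, these have not yielded the order of the transition in the present model.

In this paper we establish the transition in the $N$-body stationary state. We show that, up to exponentially rare events, the order parameter obeys a closed equation with fading memory. This is a nonlinear version of the Volterra equation of [15]. Near threshold we reduce it to an equation for one slow variable, and compare the cost of leaving one phase with the cost of leaving the other. The comparison follows the philosophy of Freidlin and Wentzell [16]. The idea of deducing coexistence from a forbidden range of an observable comes from equilibrium theory [17].

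Section 2 states the results. Sections 3–5 derive the closed equation and analyze it, and section 6 treats the stationary state. The appendices verify the hypotheses.

## 2. The model and its first-order transition

### 2.1 Dynamics and stationary state

With $F_B(\theta)={\rm Im}(Be^{-i\theta})$, the equations of motion are

$$d\theta_i=v_i\,dt,\qquad m\,dv_i=[-v_i+\sigma\omega_i+F_{R(t)}(\theta_i)]\,dt+\sqrt{2T}\,dW_i,\qquad R=re^{i\psi}=\frac1N\sum_je^{i\theta_j}.\tag{1}$$

The $W_i$ are independent Brownian motions. This is the reduced model of [5], with time multiplied by $\sqrt m$. We take $m>0$ and $0<T<1/2$.

The density $g$ is bounded, even and nonincreasing on $[0,\infty)$, and $\hat g(t)=\int g(\omega)e^{i\omega t}d\omega$. The quenched frequencies form any fixed sequence whose empirical distribution converges to $g$. Almost every independent sample qualifies.

For each $N$ the stationary state is unique (section 3.1). We write $P$ for the law of the stationary process on $-\infty<t<\infty$. A quantity is *exponentially small* if it is at most $e^{-cN}$ for $N\ge N_0$, with $c>0$ and $N_0$ uniform over bounded ranges of $\sigma$.

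Place one oscillator in a constant real field $\rho$ instead of $R$. Average $\cos\theta$ over its stationary state and over $g$. The result is the self-consistency function

$$M(\rho)=c_1\rho+c_3\rho^3+c_5\rho^5+\dots\tag{2}$$

The equation $c_1=1$ has exactly one root, $\sigma=\sigma^{\rm inc}(m,T)$ (section 3.3). Evaluating the coefficients there, we call $(m,T)$ *subcritical* if $c_3>0$, and *tricritical* if $c_3=0$ and $c_5<0$.

### 2.2 Statement of the results

**Theorem 1.** *Let $(m,T)$ be subcritical. There is $r_0>0$ such that, for every $\delta>0$, one can find $K<\infty$ with*

$$P(r\ge\delta)\le K\,P(r\ge r_0)+\text{an exponentially small term}\tag{3}$$

*for all $\sigma\ge0$. Moreover, $\liminf_N{\rm Var}(r)>0$ along a bounded sequence $\sigma=\sigma_N$.*

Thus $r$ never concentrates at a value in $(0,r_0)$, however $\sigma$ is tuned with $N$. The peak of the susceptibility $N\,{\rm Var}(r)$ is proportional to $N$, which is the finite-size signature of a first-order transition.

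Equation (3) also constrains the large deviation function $I(\rho)=\liminf_N[-N^{-1}\ln P(r\ge\rho)]$. The supremum of its zeros is either $0$ or at least $r_0$. It is positive at $\sigma=0$ and vanishes for large $\sigma$ (section 6.2), so it jumps.

For the second result, let $\bar r=\bar a\int_0^\infty e^{-\bar a\tau}r(t-\tau)\,d\tau$. This averages $r$ over a time $1/\bar a$ that does not depend on $N$.

**Theorem 2.** *At every subcritical point close enough to a given tricritical point, there are $\sigma^{\rm inc}<\sigma_1<\sigma_2<\infty$ and $\bar a,r_0>0$ such that, for all $\delta\in(0,r_0)$:*

1. *For $\sigma\ge\sigma_1$, $P(\delta\le\bar r\le r_0)$ is exponentially small.*
2. *For $\sigma=\sigma_1$, $P(\bar r\le r_0)$ is exponentially small. For $\sigma\ge\sigma_2$, so is $P(\bar r\ge\delta)$.*
3. *For each $p\in(0,1)$ there are $\sigma_N\in(\sigma_1,\sigma_2)$ along which $P(\bar r<\delta)\to p$ and $P(\bar r>r_0)\to1-p$. With probability tending to one, no switch between the two occurs during a time $e^{cN}$, for some $c>0$.*
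4. *For $\sigma\ge\sigma_1$, a system prepared in the incoherent state keeps $r\le\delta$ during a time $e^{cN}$, for some $c>0$, with probability tending to one.*

At $\sigma_1$, therefore, incoherence is stable and exponentially long-lived, yet has exponentially small stationary weight. The transition lies strictly above $\sigma^{\rm inc}$, as proposed in [5].

We call $g$ *regular* if $\int t^4|\hat g|\,dt<\infty$, $g''(0)<0$, and $g$ either has finite variance or is Lorentzian.

**Theorem 3.** *Let $g$ be regular.*

1. *For each $m$, all sufficiently small $T$ are subcritical.*
2. *For each $T<1/2$, all sufficiently large $m$ are subcritical.*
3. *For each sufficiently small and each sufficiently large $m$, there is a tricritical temperature $T_*(m)$, and all temperatures slightly below it are subcritical.*

The leading terms behind the low-temperature statements agree with [8–10]. We include their derivation because we need control of the remainders.

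## 3. A single oscillator in a prescribed field

### 3.1 Loss of memory

A *field* is a measurable complex function $B(t)$ with $|B|\le2$. For an oscillator driven by $B$, put $u=\sigma\omega$ and $w=v-u$. Its Kramers equation is

$$\partial_tf=\mathcal L_Bf=-(w+u)\partial_\theta f+m^{-1}\partial_w[(w-F_B)f]+Tm^{-2}\partial_w^2f .$$

Let $U^B(t,t')$ be the propagator, $\nu\propto e^{-mw^2/2T}$ the incoherent state, and $\|f\|=\int(1+|w|)|f|$. Constants in this subsection and the next are independent of $u$ and $B$, and locally uniform in $(m,T)$.

For some $b>0$, every signed measure $f$ of zero mass satisfies

$$\|U^B(t+\tau,t)f\|\le Ce^{-b\tau}\|f\|,\qquad\|\partial_wU^0(\tau)f\|\le C\tau^{-1/2}e^{-b\tau}\|f\|.\tag{4}$$

We prove the first bound by the Harris argument of [18]. The rotation $\theta\to\theta-ut$ sets $u=0$ and replaces $B$ by $Be^{-iut}$. Let $p^B(x,\cdot)$ be the transition law over unit time from $x=(\theta,w)$. Under it, the mean of $|w|$ is at most $e^{-1/m}|w|+C$.

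For bounded $w$, the Gaussian law $p^0(x,\cdot)$ dominates a multiple of a fixed probability measure $\mu$. Girsanov's theorem and the Cauchy–Schwarz inequality then give $p^B(x,A)\ge c\mu(A)^2$. Either $A$ or its complement has $\mu$-measure at least $1/2$. Hence $\int|p^B(x,\cdot)-p^B(x',\cdot)|\le2-c/2$ for bounded $w,w'$.

It follows that, for small $\beta$, one time step contracts $\delta_x-\delta_{x'}$ by a uniform factor in the norm $\int(1+\beta|w|)|f|$. For large $|w|+|w'|$ this comes from the moment bound, and otherwise from the last estimate. Superposition and iteration give the first bound in (4).

For $\tau\le1$, the second bound follows by differentiating the Gaussian kernel, in which the variance of $w$ given $\theta$ is at least $c\tau$. For $\tau>1$, compose with the first bound.

The same argument applies to (1), with $N$-dependent constants that do not depend on $\sigma$. The stationary state is therefore unique, and $P$ is weakly continuous in $\sigma$.

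### 3.2 Linear and nonlinear response

By (4), the limit $f^B(t)=\lim_{t'\to-\infty}U^B(t,t')\nu$ exists. We define the response and a fading norm:

$$\mathcal F[B](t)=\int d\omega\,g(\omega)\int e^{i\theta}f^B(t),\qquad[B]_t=a\int_0^\infty e^{-a\tau}|B(t-\tau)|\,d\tau .$$

Here $0<a\le b/2$, and constants may depend on $a$. Note that

$$[B]_{t-\tau}\le e^{a\tau}[B]_t,\qquad\frac{d}{dt}[B]_t=a\big(|B(t)|-[B]_t\big).\tag{5}$$

For a small constant field $Y$, the series

$$f^Y=\sum_{n\ge0}\Big(-m^{-1}\int_0^\infty d\tau\,U^0(\tau)F_Y\partial_w\Big)^n\nu\tag{6}$$

converges geometrically in $\|f\|+\|\partial_wf\|$, by (4). Hence (2) converges. By rotation and reflection symmetry, $\mathcal F[Y]=M(|Y|)Y/|Y|$.

The coefficients can be written down. The free dynamics sends the observable $e^{ik\theta+imyw}$ to one of the same form, with $m\dot y=k-y$ and a factor $\exp(iku\tau-T\int y^2)$. For $B=\rho$, the operator $m^{-1}F_B\partial_w$ multiplies it by $\rho y(e^{-i\theta}-e^{i\theta})/2$. Therefore

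$$c_n=2^{-n}\sum_{\rm paths}\int_{\mathbb R_+^n}d^nt\;\prod_{j=1}^n\big[(k_j-k_{j+1})y_j\big]\;e^{-T\int_0^\infty y^2}\,\hat g\Big(\sigma\sum_jk_jt_j\Big).\tag{7}$$

The paths have $k_1=1$, $k_{n+1}=0$ and steps $\pm1$. The function $y$ starts at $0$ and solves $m\dot y=k_j-y$ on consecutive intervals of lengths $t_1,\dots,t_n,\infty$. Its value at the end of the $j$th interval is $y_j$. In particular, $M$ depends continuously on $(m,T,\sigma)$.

For a general field, Duhamel's formula with $U^0$ gives $\mathcal F[B]=\chi*B+\mathcal N[B]$, where for $\tau\ge0$

$$\chi(\tau)=\tfrac12\,y(\tau)\,e^{-T\int_0^\tau y}\,\hat g(\sigma\tau),\qquad y(\tau)=1-e^{-\tau/m}.\tag{8}$$

The remainder is

$$\mathcal N[B](t)=\int d\omega\,g\int_0^\infty d\tau\int\phi_\tau\,F_{B(t-\tau)}\,\big(f^B(t-\tau)-\nu\big).$$

Here $\phi_\tau$ is $m^{-1}\partial_w$ applied to the freely evolved $e^{i\theta}$. Taking $b\le T$, we have $|\phi_\tau|\le Ce^{-b\tau}$.

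For any field $B$ and any small constant $Y$, including $Y=0$,

$$|\mathcal F[B](t)-\mathcal F[Y]|\le C[B-Y]_t,\qquad|\mathcal N[B](t)-\mathcal N[Y]|\le C\big([B]_t+|Y|\big)[B-Y]_t.\tag{9}$$

Indeed, $f^B-f^Y=-m^{-1}\int_{-\infty}^tU^B(t,t')F_{B(t')-Y}\,\partial_wf^Y\,dt'$ has norm at most $C[B-Y]_t$. This gives the first bound. For the second, write

$$F_B(f^B-\nu)-F_Y(f^Y-\nu)=F_{B-Y}(f^B-\nu)+F_Y(f^B-f^Y)$$

and use (5) with $2a\le b$.

### 3.3 Analysis of the linear kernel

Let $\tilde\chi(\lambda)=\int_0^\infty e^{-\lambda\tau}\chi\,d\tau$, so that $c_1=\tilde\chi(0)$. The eigenvalue equation of [4,5] is $\tilde\chi(\lambda)=1$.

**Lemma 1.** *The coefficient $c_1$ decreases strictly from $1/(2T)$ to $0$ as $\sigma$ goes from $0$ to $\infty$. Also $\kappa_0:=\int_0^\infty\tau\chi\,d\tau>0$. In ${\rm Re}\,\lambda\ge0$, the function $\tilde\chi$ is real only on the real axis, where it is strictly decreasing.*

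*Proof.* The function $y/\tau=m^{-1}\int_0^1e^{-z\tau/m}dz$ is completely monotone in the variable $\tau^2$. It is twice the derivative of $\int_0^\tau y$ with respect to $\tau^2$, so $e^{-T\int y}$ is completely monotone as well. By Bernstein's theorem, $ye^{-T\int y}$ is a positive mixture of the functions $\tau e^{-\alpha\tau^2}$, $\alpha>0$.

The density $g$ is a mixture of centred uniform densities. Hence $\chi$ is a positive mixture of the functions $q(\tau)=e^{-\alpha\tau^2}\sin(x\tau)/x$, with $x$ proportional to $\sigma$. For these,

$$\int_0^\infty q\,d\tau=\frac1{2\alpha}\int_0^1e^{-x^2(1-z^2)/4\alpha}dz,\qquad\int_0^\infty q\sin\Omega\tau\,d\tau=\sqrt{\frac\pi\alpha}\;e^{-(x^2+\Omega^2)/4\alpha}\,\frac{\sinh(x\Omega/2\alpha)}{2x}.$$

The first expression decreases strictly to $0$ in $x$, and (8) gives $c_1=1/(2T)$ at $\sigma=0$. The second is positive for $\Omega>0$ and has positive slope at $\Omega=0$, whence $\kappa_0>0$.

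The harmonic function $-{\rm Im}\,\tilde\chi$ is thus positive on the upper imaginary axis, and vanishes on the real axis and at infinity. By the maximum principle it is positive in the first quadrant. The Cauchy–Riemann equations give $\tilde\chi'\le0$ on the real axis, and $\tilde\chi$ is analytic and nonconstant. ∎

We shall use the Wiener and Paley–Wiener theorems [19] in the following form. Let $j$ be a multiple of the Dirac mass $\delta_0$ plus a function integrable against $e^{a|\tau|}$.

- If $\tilde j$ is bounded away from zero for $|{\rm Re}\,\lambda|\le a$, then $j$ has a convolution inverse of the same kind.
- If $j$ is supported in $\tau\ge0$ and $\tilde j$ is bounded away from zero for ${\rm Re}\,\lambda\ge-a$, then the inverse is also supported in $\tau\ge0$.

The norm of the inverse is bounded on compact families. The kernels $\chi$ with $0\le\sigma\le\infty$ form a compact family, with $\chi=0$ at $\sigma=\infty$.

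### 3.4 Broad frequency distributions

Uniformly over all fields,

$$|\mathcal F[B](t)|\le C\sigma^{-1/2}.\tag{10}$$

To see this, work in the rotating frame, where the field is $B_u=Be^{-iut}$. Put

$$\beta(t)=\int_0^\infty e^{-\tau}B_u(t-\tau)\,d\tau,\qquad z=f^B-\nu+m^{-1}F_\beta\partial_w\nu .$$

Since $\dot\beta+\beta=B_u$, we have $\dot z=\mathcal L_{B_u}z-m^{-1}(\mathcal L_{B_u}+1)F_\beta\partial_w\nu$. The source has zero mass and norm at most $C|\beta|$. By (4),

$$\Big|\int e^{i\theta}f^B\Big|=\Big|\int e^{i\theta}z\Big|\le C\int_0^\infty e^{-b\tau}|\beta(t-\tau)|\,d\tau .$$

Plancherel's theorem gives $\int|\beta|^2du\le4\pi$. Hence $\int g|\beta|^2d\omega\le4\pi g(0)/\sigma$, and (10) follows.

## 4. A closed equation for the order parameter

**Lemma 2.** *Let the $N$ oscillators be driven since $t=-\infty$ by a common field $B$, which may be random but does not anticipate the noise. For each $\eta>0$, the probability that $|R-\mathcal F[B]|>\eta$ somewhere in a given unit time interval is exponentially small. The constants depend neither on $B$ nor on the interval.*

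*Proof.* Take the interval $[0,1]$ and fix $\epsilon>0$. We have $|w_i-\xi_i|\le2$, where the $\xi_i$ are the independent stationary Ornstein–Uhlenbeck velocities generated by the $W_i$. Make three choices in turn:

- $V_0$, so that $|\xi_i(t)|>V_0$ has probability below $\epsilon$;
- $L$, so that $(1+V_0)e^{-bL}\le\epsilon$;
- $V$, so that $\sup_{[-L,1]}|\xi_i|>V$ has probability below $\epsilon$, and $\{|\sigma\omega|>V\}$ has $g$-measure below $\epsilon$.

Call $i$ *good* if $|\xi_i(-L)|\le V_0$, $\sup_{[-L,1]}|\xi_i|\le V$ and $|u_i|\le V$. By Hoeffding's inequality, all but a fraction $4\epsilon$ are good, outside an exponentially small event.

Let $B'$ be a deterministic field vanishing before $-L$. Let $\theta_i'$ evolve in $B'$ from the actual state at time $-L$, with the same noise. With $y$ as in (8),

$$\theta_i(t)-\theta'_i(t)=\int_{-L}^ty(t-t')\big[F_{B-B'}(\theta_i)+F_{B'}(\theta_i)-F_{B'}(\theta'_i)\big]dt'.$$

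Integrate the first term by parts and apply Gronwall's lemma. For good $i$ this gives

$$|\theta_i-\theta_i'|\le C_{L,V}\,d(B,B'),\qquad d(B,B')=\sup_{-L\le t\le1}\Big|\int_{-L}^t(B-B')\Big|.$$

By the Arzelà–Ascoli theorem, a finite set of fields $B'$ is $(\epsilon/C_{L,V})$-dense for $d$. Take also a grid in $[0,1]$ of mesh $\epsilon/(2V+2)$.

Fix $B'$ and $t$ in these finite sets. Given the past at time $-L$, the variables $e^{i\theta'_i(t)}$ are independent. When $|\xi_i(-L)|\le V_0$, equation (4) puts the conditional mean within $C\epsilon$ of $\int e^{i\theta}f^{B'}(t)$, which is a bounded continuous function of $u_i$. Hoeffding's inequality and the convergence of the frequency distribution give

$$\Big|N^{-1}\sum_ie^{i\theta_i'(t)}-\mathcal F[B'](t)\Big|\le C\epsilon$$

outside an exponentially small event. By a union bound, this holds for all these $B'$ and $t$ at once.

Finally, replacing the realized $(B,t)$ by the nearest pair in the finite sets changes the empirical average by at most $C\epsilon$. It also changes $\mathcal F$ by at most $C\epsilon$: apply the same comparisons to one oscillator, and average over its noise and over $g$. ∎

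In the stationary state we may take $B=R$. Thus $R=\mathcal F[R]+h$, where $h$ is small outside exponentially small events.

## 5. Dynamics close to the incoherent state

This section is deterministic. Here $B$ is any field and $h=B-\mathcal F[B]$.

### 5.1 Beyond the threshold

**Lemma 3.** *Fix $\sigma_1>\sigma^{\rm inc}$ and a sufficiently small $a$. There are $r_0>0$ and $C$ such that, for all $\sigma\ge\sigma_1$, the conditions $[B]_0\le r_0$ and $|h|\le\eta\le r_0$ on $[0,t]$ imply*

$$[B]_t\le C\big([B]_0e^{-at/2}+\eta\big).$$

*Proof.* Since $c_1<1$, Lemma 1 shows that $1-\tilde\chi$ has no zero in ${\rm Re}\,\lambda\ge0$. By compactness it has none in ${\rm Re}\,\lambda\ge-a$ either. Put $E=B-\chi*B=\mathcal N[B]+h$. By the Paley–Wiener theorem and (5), $[E]_t$ and $[B]_t$ are comparable. Equations (5) and (9) then give

$$\frac d{dt}[E]_t\le a\big(C[E]_t^2+\eta-[E]_t\big),$$

and the claim follows. ∎

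### 5.2 Near the threshold: a slow variable

Let $\kappa(\tau)=\int_\tau^\infty\chi$, whose integral is $\kappa_0$. Define

$$Y=\kappa*B/\kappa_0,\qquad D=\kappa_0[\dot Y]_t,\qquad\Delta(Y)=\mathcal F[Y]-Y,\qquad H=D-4|\Delta(Y)|.$$

In $\Delta$, the value $Y(t)$ is treated as a constant field. Thus $\Delta$ is radial, with radial component $\Delta(\rho)=M(\rho)-\rho$.

**Lemma 4.** *In a neighbourhood of any point $(m,T,\sigma^{\rm inc})$ there are uniform constants $a,\epsilon_0,C$ with the following properties. The quantities $|Y|+D$ and $[B]_t$ are comparable. Whenever $|Y|+D\le\epsilon_0$, one has $|\Delta(Y)|\le|Y|/4$ and, for almost every $t$,*

$$|\kappa_0\dot Y-\Delta-h|\le\tfrac1{100}\big(|\Delta|+|h|+D\big),\qquad\dot H\le-\tfrac a2H+2a|h|.\tag{11}$$

*Proof.* We have $\kappa_0\dot Y=c_1B-\chi*B$, so $|Y|+D\le C[B]_t$. The map $B\mapsto Y+\dot Y$ is a convolution with Laplace transform

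$$\frac{(1+\lambda)\,(c_1-\tilde\chi(\lambda))}{\kappa_0\lambda}.$$

This equals $1$ at $\lambda=0$ and tends to $c_1/\kappa_0$ at infinity. By Lemma 1 it has no zero in ${\rm Re}\,\lambda\ge0$. For small $a$ we can therefore write $B=J*(Y+\dot Y)$, where $J$ has mass one and $\int_0^\infty e^{a\tau}|J|\le C$. Since $[Y-Y(t)]_t\le[\dot Y]_t/a$, it follows that

$$[B-Y(t)]_t\le CD.$$

This proves the comparability. Next, the definitions give

$$\kappa_0\dot Y-\Delta-h=(c_1-1)\big(\Delta+h+\mathcal F[B]-\mathcal F[Y]\big)+\mathcal N[B]-\mathcal N[Y].$$

By (9), the right side is bounded by

$$|c_1-1|\big(|\Delta|+|h|+CD\big)+C\big(|Y|+D\big)D.$$

The first inequality in (11) follows on shrinking the neighbourhood and $\epsilon_0$.

Shrink them further, so that the Lipschitz constant of $\Delta$ is at most $\min(1/4,a\kappa_0/8)$. By (5), $\dot H\le\frac32a\kappa_0|\dot Y|-aD$. Inserting the first inequality gives $\dot H\le2a(|\Delta|+|h|)-aD/2$, which is the second. ∎

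Put $\rho_{\max}=\epsilon_0/4$. We shall use (11) as follows. Suppose that $\eta\le\epsilon_0/20$, $|Y|\le\rho_{\max}$ and $|h|\le2\eta$. Then the condition $H\le8\eta$ is preserved in time, and it implies

$$|\kappa_0\dot Y-\Delta-h|\le|\Delta|/20+\eta/10.\tag{12}$$

## 6. The nonequilibrium stationary state

### 6.1 Balance of probability

Unless stated otherwise, $Y$ and $H$ are now computed from $B=R$. The next lemma says that a set of states has negligible weight if a weak force can move it into a trap.

**Lemma 5.** *Fix $0\le\rho_-<\rho_1<\rho_+\le\rho_{\max}$ and $0<\eta_0\le\epsilon_0/20$. For every sufficiently small $\eta$, the following holds uniformly for $\sigma$ in the neighbourhood of Lemma 4. Suppose that*

- *$\Delta(\rho_+)<-2\eta_0$, and either $\rho_-=0$ or $\Delta(\rho_-)>2\eta_0$;*
- *$\mathcal J\subset[0,\rho_{\max}]$ is an interval with endpoint $\rho_1$, on which ${\rm sgn}(\rho_1-\rho)\,\Delta(\rho)\ge-\eta/10$.*

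*Then the event $S=\{|Y|\in\mathcal J\setminus[\rho_-,\rho_+],\ H\le8\eta\}$ has exponentially small probability.*

*Proof.* Consider the trap $\mathcal T=\{\rho_-\le|Y|\le\rho_+,\ H\le8\eta_0\}$. By (12), it cannot be left while $|h|\le\eta_0$. By Lemma 2, this bound on $h$ fails in a unit time interval with probability at most $e^{-c_0N}$. The constant $c_0$ does not depend on $\eta$.

By stationarity, being outside $\mathcal T$ at time $0$ and inside at time $\tau$ is exactly as probable as the reverse. Let $A$ be the event that $S$ holds at time $0$ and $\mathcal T$ is visited during $[0,\tau]$. Then

$$P(A)\le2(\tau+1)e^{-c_0N}.\tag{13}$$

For a lower bound, take $\tau=6\kappa_0\rho_{\max}/\eta$ and add an external field $e(t)$ on $[0,\tau]$. For the moment, compute $Y$ and $H$ from $B=R+e$. We choose

$$e=\pm\,\eta\,Y/\max(|Y|,\eta/10),$$

with the sign that moves points of $\mathcal J$ towards $\rho_1$. If $|Y(0)|<\eta/10$, we first use $e=\eta$ until $|Y|$ reaches $\eta/10$. This prescription is a Volterra equation with a Lipschitz nonlinearity. It defines $e$ as a non-anticipating functional of $R$, with $|e|\le\eta$.

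Let $Q$ be the law of the driven process, which agrees with $P$ up to time $0$. By Lemma 2, $|R-\mathcal F[B]|\le\eta/10$ on $[0,\tau]$, except with $Q$-probability at most $e^{-c'N}$. In other words, $|h-e|\le\eta/10$.

If $S$ also holds, then $H$ stays below $8\eta$. By (12), ${\rm Re}\,Y$ increases at speed at least $\eta/(2\kappa_0)$ in the preliminary stage. Afterwards $|Y|$ moves towards $\rho_1$ at least as fast, so it reaches $\rho_1$ before time $\tau$.

Removing $e$ from $B$ changes $Y$ and $H$ by at most $C\eta$. For small $\eta$, the variables computed from $R$ alone are then in $\mathcal T$. Hence $Q(A)\ge P(S)-e^{-c'N}$.

By Girsanov's theorem, the mean of $(dQ/dP)^2$ under $P$ is at most $\exp(N\eta^2\tau/2T)=e^{C\eta N}$. The Cauchy–Schwarz inequality and (13) give

$$P(S)\le e^{-c'N}+\big[2(\tau+1)\big]^{1/2}e^{-(c_0-C\eta)N/2}.$$

This is exponentially small once $C\eta<c_0$. ∎

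### 6.2 Proof that order cannot set in continuously

We now prove Theorem 1. Take $a$ from Lemma 4, and consider the event

$$\mathcal S=\big\{[R]_t\le2e^ar_0\ \text{ and }\ |h(t)|\le\eta'\ \text{ for }|t|\le\tau\big\}.$$

Since $r\le1$, Markov's inequality gives $P([R]_t>2r_0)\le P(r\ge r_0)/r_0$. Apply this at integer times, and use (5) and Lemma 2. The complement of $\mathcal S$ then has probability at most $(2\tau+3)P(r\ge r_0)/r_0$, plus an exponentially small term.

It therefore suffices to make $\mathcal S\cap\{r(0)\ge\delta\}$ exponentially improbable. We may choose $\eta'$ and $\tau$ depending on $\delta$, but not $r_0$.

*Near the threshold.* Since $c_3>0$, we may shrink $\epsilon_0$ and the neighbourhood so that

$$\frac{d}{d\rho}\,\frac{\Delta(\rho)}{\rho}\ge c\rho\quad\text{on }(0,\rho_{\max}].\tag{14}$$

Take $r_0$ so small that $|Y|+D\le\rho_{\max}/2$ on $\mathcal S$. For large $\tau$, (11) gives $H\le8\eta'$ on $[0,\tau]$. By (9) and Lemma 4, $r(0)\le C(|Y(0)|+\eta')$. For small $\eta'$, the condition $r(0)\ge\delta$ thus forces $|Y(0)|\ge\delta':=\delta/(2C)$.

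Choose $\rho_-=0$, $\rho_1=\delta'/4$, $\rho_+=\delta'/2$, and let $\eta_0$ be a small multiple of $\delta'^3$. Take $\eta\le\eta_0$ from Lemma 5, and $\eta'\le\eta/100$. By (14), the set of $\rho\le\rho_{\max}$ with $\Delta(\rho)\le\eta/10$ is an interval $[0,\rho^\dagger]$.

If $|Y(0)|>\rho^\dagger$, then (12) makes $|Y|$ grow at speed at least $\eta/(20\kappa_0)$. For large $\tau$ this contradicts $\mathcal S$.

If $\delta'\le|Y(0)|\le\rho^\dagger$, then $\Delta(\delta')\le\eta/10$, and (14) gives $\Delta(\rho_+)<-2\eta_0$. Lemma 5 with $\mathcal J=[\rho_1,\rho^\dagger]$ shows that this case is exponentially improbable.

*Away from the threshold.* For the remaining $\sigma$, Lemma 1 shows that $1-\tilde\chi$ is uniformly bounded away from zero on the imaginary axis. By Wiener's theorem, convolution with $\delta_0-\chi$ has a bounded inverse in the norm $|B|_*=\sup_te^{-a'|t|}|B(t)|$, for some $a'\le a/2$.

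On $\mathcal S$, the function $R-\chi*R$ is bounded by $Cr_0[R]_t+\eta'$ for $|t|\le\tau$, and by $C$ elsewhere. Since $[R]_t\le2e^{a'|t|}|R|_*$, we get

$$|R|_*\le Cr_0|R|_*+C\eta'+Ce^{-a'\tau}.$$

Fix $r_0$ with $Cr_0\le1/2$. Then $r(0)<\delta$ on $\mathcal S$ for small $\eta'$ and large $\tau$. This proves (3).

*The variance.* At $\sigma=0$ the stationary state is the Gibbs measure of the mean-field $XY$ model. There $r$ converges to a positive constant, because $T<1/2$ [5]. Decrease $r_0$ below this constant, and put $\delta=r_0/4$. At a sufficiently large fixed $\sigma$, (10) and Lemma 2 make $P(r\ge\delta)$ exponentially small.

Let $0\le\varphi\le1$ be continuous, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,1]$. By continuity in $\sigma$, for large $N$ there is a $\sigma_N$ between these two widths at which $\varphi(r)$ has mean $1/2$. There $P(r\le r_0/2)\ge1/2$ and $P(r\ge\delta)\ge1/2$. Equation (3) gives $P(r\ge r_0)\ge1/(3K)$ for large $N$, so the variance stays positive. ∎

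### 6.3 Proof of phase coexistence

We turn to Theorem 2. At the tricritical point, $\Delta(\rho)=c_5\rho^5+O(\rho^7)$. Hence $\Delta(\rho_+)<0$ for some $\rho_+\le\rho_{\max}$, and this persists for nearby parameters.

Take a nearby subcritical point. At its threshold, $\Delta>0$ on an interval $(0,\rho_1]$ with $\rho_1<\rho_+$. Put $\rho_-=\rho_1/2$, choose $\eta_0$ to meet the first hypothesis of Lemma 5, and take $\eta$ from that lemma.

By continuity, both hypotheses hold with $\mathcal J=[0,\rho_1]$ at some $\sigma_1>\sigma^{\rm inc}$. At $\sigma_1$, the event $\{|Y|<\rho_1/2,\ H\le8\eta\}$ is therefore exponentially improbable.

Now apply Lemma 3 with a rate $\bar a\le a$, so that its fading norm is $\bar r$. We have $|Y|+D\le C(a/\bar a)\,\bar r$. After decreasing $r_0$, the event $\{\bar r\le r_0\}$ is thus contained in the one just considered. This proves the first half of statement 2.

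For statement 1, let $\sigma\ge\sigma_1$. By Lemmas 2 and 3, there is a fixed $\tau$ such that $\bar r(0)\le r_0$ implies $\bar r(\tau)<\delta$, outside an exponentially small event. By stationarity, $P(\bar r\le r_0)-P(\bar r<\delta)$ is exponentially small.

Next, choose $\sigma_2>\sigma_1$ so that the bound (10) is below $r_0/3$. For $\sigma\ge\sigma_2$, Lemma 2 gives $r\le2r_0/3$ on any fixed time interval, and hence $\bar r\le r_0$, outside an exponentially small event. Statement 1 then completes statement 2.

For statement 3, let $0\le\varphi\le1$ be continuous, equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,1]$. The mean of $\varphi(\bar r)$ is continuous in $\sigma$. It tends to $0$ at $\sigma_1$ and to $1$ at $\sigma_2$, so it equals $p$ at some $\sigma_N$. Statement 1 gives the two limits.

The function $\bar r(t)$ is Lipschitz with constant $\bar a$. Any switch therefore places it in $[\delta,r_0]$ at a point of a fixed time grid. A union bound excludes this during a time $e^{cN}$.

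For statement 4, the incoherent preparation corresponds to $B=0$ for $t<0$ and $B=R$ afterwards. Lemma 2 and a union bound give $|h|\le\eta$ during a time $e^{cN}$. Lemma 3 and (9) then give $r\le C\eta$ throughout. ∎

## 7. Conclusions and perspectives

We have shown that the first-order transition proposed in [5] is a property of the $N$-body stationary measure. A subcritical bifurcation excludes a continuous onset of order and forces macroscopic fluctuations. Near a tricritical point, two phases coexist, separated by a range of exponentially small probability, at a width strictly larger than the linear threshold.

Several points remain open. The temperature interval in Theorem 2 is not explicit, and we have verified the sign of $c_5$ only for small and large inertia. We have not proved that $\sigma_N$ converges, or that the ordered phase is a single stationary solution of the Kramers equation. Both questions require a classification of attractors far from incoherence. Near the tricritical point we expect an equal-area rule for $M(\rho)-\rho$ to locate the transition, but our estimates do not give the constants needed to prove it.

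## Appendix A: The coefficients at low temperature

Let $T\to0$, with $m$ bounded and $\sigma$ in a compact subset of $(0,\infty)$. By (8), $c_1$ tends to

$$\frac1{2\sigma}\int_0^\infty\big(1-e^{-t/m\sigma}\big)\hat g(t)\,dt.$$

Hence $\sigma^{\rm inc}$ stays in such a compact set. It tends to $\sigma_0=\pi g(0)/2$ if also $m\to0$.

Consider (7) with $n\le5$. We have $|y|\le3$, and $y$ relaxes to $k_j$ at rate $1/m$. Thus $\int y^2=\sum k_j^2t_j+O(m)$. An interval with $k_j=0$ carries the factor $y_j=y_{j-1}e^{-t_j/m}$, whose integral is $O(m)$.

A path that is never negative contributes $O(1)$, since $\int t^4|\hat g|<\infty$. It contributes $O(m)$ if some $k_j$ with $j\le n$ is zero. As $m,T\to0$, the path $(1,2,1)$ gives

$$-\frac14\int d^3t\;\hat g\big(\sigma(t_1+2t_2+t_3)\big)=\frac{\pi g''(0)}{16\sigma^3}.$$

Now take a path that changes sign and has $z$ zeros. Use $x=\sum k_jt_j$ in place of one $t_j$ with $k_j\ne0$. Rescale the other such times by $1/T$, and the times with $k_j=0$ by $m$. The integrand is dominated by $C|\hat g(\sigma x)|$ times decaying exponentials of the rescaled times. The path therefore contributes $O(m^zT^{z+1-n})$.

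In the limit, $y_j\to k_j$ wherever $k_j\neq0$, and $\int\hat g(\sigma x)\,dx=2\pi g(0)/\sigma$. The path $(1,0,-1)$ gives

$$\frac18\cdot\frac12\cdot\frac{2\pi g(0)\,m}{\sigma T}.$$

For $n=5$, the sign-changing paths with $z=1$ are $(1,2,1,0,-1)$ and $(1,0,-1,-2,-1)$. Each gives

$$-\frac2{32}\cdot\frac1{2\cdot6\cdot2}\cdot\frac{2\pi g(0)\,m}{\sigma T^3}.$$

Collecting the terms,

$$c_3=\frac{\pi g(0)m}{8\sigma T}\big(1+o(1)\big)+O(1),\qquad c_5=-\frac{\pi g(0)m}{96\sigma T^3}\big(1+o(1)\big)+O\Big(1+\frac{m^2}{T^2}\Big).$$

The first formula proves statement 1 of Theorem 3.

Finally, put $T=sm$ and let $m\to0$. At threshold, locally uniformly in $s>0$, we have $c_5\to-\infty$ and

$$c_3\to\frac{\pi g(0)}{8\sigma_0s}+\frac{\pi g''(0)}{16\sigma_0^3}.$$

This limit changes from positive to negative at $s_*=\pi^2g(0)^3/(2|g''(0)|)$. Let $T_*$ be the smallest zero of $c_3$ in $[s_*m/2,\,2s_*m]$. It has the properties required in statement 3 for small $m$.

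## Appendix B: The coefficients at large inertia

Measure velocity in units of $\sqrt{T/m}$, time in units of $\sqrt{m/T}$, and the field in units of $T$. The friction becomes $\gamma=(mT)^{-1/2}=:\ell^3\to0$. The mean velocity becomes $u=\varsigma\omega$, with $\varsigma=\sigma\sqrt{m/T}$.

Let $\varphi_k^n(y)$ be the integral of $e^{ik\theta+iyv}$ against the $n$th coefficient of (6). Then $\varphi^0_k=\delta_{k0}e^{iuy-y^2/2}$ and

$$\varphi_k^{n+1}=\tfrac12\,\mathcal G_k\big(y\varphi^n_{k-1}-y\varphi^n_{k+1}\big),\qquad\mathcal G_kj(y)=\int_0^\infty j(y_t)\,e^{-\gamma\int_0^t(y_s^2-iuy_s)ds}\,dt.\tag{B.1}$$

Here $\dot y_t=k-\gamma y_t$ and $y_0=y$. The operator $\mathcal G_k$ inverts

$$\mathcal D_k=-(k-\gamma y)\partial_y+\gamma(y^2-iuy).$$

For $k=0$ it does so on functions vanishing at $y=0$. We have $c_n=T^{-n}\int g(\omega)a_n(\varsigma\omega)\,d\omega$, where $a_n(u)$ is the even part in $u$ of $\varphi_1^n(0)$.

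### B.1 Basic bounds

We allow complex $u$ with $|{\rm Im}\,u|\le1$. Write $j=\mathcal O(\epsilon)$ if $\int|j|(1+\ell|y|)^pdy\le C_p\epsilon$ for each $p$ and small $\gamma$, uniformly in this strip. If $j=\mathcal O(1)$ and $0<|k|\le5$, then

$$yj=\mathcal O(\ell^{-1}),\qquad\mathcal G_kj=\mathcal O(\ell^{-1}),\qquad\mathcal G_1j(0)=O(1),\qquad y\,\mathcal G_0(yj)=\mathcal O(\ell^{-3}).\tag{B.2}$$

The first bound is immediate. For the next two, note that $y_t$ spends a time at most $4/\ell$ in $|y|\le1/\ell$. Thus $\gamma\int_0^ty_s^2\,ds\ge\ell t-4$, and the exponential in (B.1) is at most $Ce^{-(\ell-\gamma)t/2}$ in modulus. This absorbs the Jacobian $e^{\gamma t}$ of either change of variable, $y\to y_t$ or $t\to y_t$. It also absorbs the change of weight, since $|y|\le e^{\gamma t}(|y_t|+|k|t)$.

For the last bound, integrate first over $y$ in the formula

$$\mathcal G_0(yj)=\gamma^{-1}\int_0^ye^{iu(y-y')-(y^2-y'^2)/2}j(y')\,dy'.$$

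### B.2 The boundary layer

A *profile* is a function of $x=\ell y$, independent of $\gamma$ and $u$, that is smooth on each closed half-line and rapidly decreasing with its derivatives. A profile is $\mathcal O(\ell^{-1})$. Let

$$A=\int y\varphi_0^0\,dy=iu\sqrt{2\pi}\,e^{-u^2/2}.$$

Its product with any power of $u$ is bounded in the strip. We claim that, for $1\le n\le5$ and $k\neq0$,

$$\varphi_k^n=\ell^{2-2n}\big[A\Phi_k^n(x)+\mathcal O(1)\big],\qquad y\varphi_0^n=\ell^{1-2n}\Big[AZ^n(x)\Big(1+\frac{iuy}{1+y^2}\Big)+\mathcal O(1)\Big].\tag{B.3}$$

The profiles start from $\Phi_1^1=\frac12e^{x^3/3}\mathbf 1_{x<0}$ and $\Phi^1_{-1}(x)=-\Phi^1_1(-x)$, the other first-order profiles being zero. With $S_k^n=x\Phi_k^n$ for $k\ne0$ and $S_0^n=Z^n$, they obey

$$Z^{n+1}=\tfrac12(\Phi^n_{-1}-\Phi^n_1),\qquad(-k\partial_x+x^2)\Phi_k^{n+1}=\tfrac12(S^n_{k-1}-S^n_{k+1}),$$

where $\Phi_k^{n+1}$ is the continuous decaying solution. By induction, $\Phi^n_{-k}(x)=-\Phi^n_k(-x)$, so $Z^n$ is even. A hierarchy of this kind is familiar from wave–particle resonance with velocity diffusion [20].

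We prove (B.3) by applying $\mathcal D_k$ to trial functions $\zeta$ and estimating the residuals with (B.2).

*First order.* Put $X(y)=\int_y^\infty y'\varphi_0^0\,dy'$. One integration by parts gives $(1+|u|)\,|X-A\mathbf 1_{y<0}|\le Ce^{-y^2/4}$. Take $\zeta=\frac12XE$, with $E=e^{\gamma\min(y,0)^3/3}$. Then

$$\mathcal D_1\zeta-\tfrac12y\varphi_0^0=\tfrac12y\varphi_0^0(E-1)+\gamma y^2\mathbf 1_{y>0}\,\zeta+\gamma y\zeta'-i\gamma uy\zeta=\mathcal O(\ell).$$

This proves (B.3) for $n=k=1$. The case $k=-1$ follows by reflecting $y$ and $u$.

*A profile as source, $k\ne0$.* If $(-k\partial_x+x^2)\Phi=J$, then

$$\mathcal D_k(\ell^{-1}\Phi)-J=\ell^2x\Phi'-iu\ell x\Phi=\mathcal O(1+|u|).$$

*The mode $k=0$.* Take $\zeta=\gamma^{-1}Z(x)q(y)$, with

$$q=\frac y{1+y^2}+\frac{iuy^2}{(1+y^2)^2}.$$

Both $q'+(y-iu)q-1$ and $yq-1-iuy/(1+y^2)$ are bounded by $C(1+|u|^2)/(1+y^2)$. Hence $\mathcal D_0\zeta=y[Z+\mathcal O(1+|u|^2)]$, and the second formula in (B.3) follows.

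*The extra source.* It remains to apply $\mathcal G_{\pm1}$ to $j=Z(x)y/(1+y^2)$. This function is odd, so $\zeta=k^{-1}\int_{|y|}^\infty j$ satisfies $-k\zeta'=j$. The bound $|\zeta|\le\int_{|x|}^\infty|Z(x')|\,dx'/x'$ gives $\zeta=\mathcal O(\ell^{-1})$ and $\mathcal D_k\zeta-j=\mathcal O(1+|u|)$. This source therefore enters (B.3) only through the error term, which completes the induction.

At $y=0$, however, the last trial function is large. For $k=1$ it equals $Z(0)\Lambda+O(1)$, with $\Lambda=\ln(1/\ell)$. The third bound in (B.2) now gives, for $n=2,4$,

$$\varphi_1^{n+1}(0)=\ell^{-2n}A\,\Phi_1^{n+1}(0)+\ell^{1-2n}\big[\tfrac12iuA\,Z^n(0)\,\Lambda+O(1)\big].\tag{B.4}$$

The first term is odd in $u$ and does not contribute to $a_{n+1}$.

### B.3 The signs of the coefficients

We have $Z^2=-\frac14e^{-|x|^3/3}$, and $\Phi_2^2$ vanishes for $x\ge0$. Consequently,

$$Z^4(0)=-\Phi_1^3(0)=\frac\vartheta8,\qquad\vartheta=\int_0^\infty e^{-2x^3/3}dx>0.$$

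The even part of the $O(1)$ term in (B.4) is analytic and bounded in the strip. By Cauchy's estimate, for real $u$ it differs from its value at $u=0$ by $O(\min(u^2,1))$. At $u=0$ the Gibbs state gives the response $I_1/I_0$, so $a_3(0)=-1/16$ and $a_5(0)=1/96$.

Let $b_1$ and $b_2$ be the averages over $g$ of $u^2e^{-u^2/2}$ and $\min(u^2,1)$. As $\varsigma\to0$, both are of order $\varsigma^2$ if $g$ has finite variance, and of order $\varsigma$ if $g$ is Lorentzian. Hence $b_2\le Cb_1$ for bounded $\varsigma$. With $\Xi=\sqrt{2\pi}\,b_1\Lambda/(8\ell^3)$, we obtain

$$T^3c_3=-\frac1{16}+\Xi\,\big[1+O(\Lambda^{-1})\big],\qquad T^5c_5=\frac1{96}-\frac{\vartheta\,\Xi}{2\ell^4}\big[1+O(\Lambda^{-1})\big].\tag{B.5}$$

By (8), $2Tc_1$ is the average of $\hat g(\varsigma t)$ against a probability density that converges to $te^{-t^2/2}$ as $\gamma\to0$. For fixed $T<1/2$, the threshold value of $\varsigma$ therefore has a positive finite limit. Then $\Xi\to\infty$, which proves statement 2 of Theorem 3.

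For large $m$, the threshold value of $\varsigma$ is also uniformly bounded and continuous on $1/4\le T\le1/2$, and it vanishes at $T=1/2$. Thus $c_3>0$ at $T=1/4$ and $c_3<0$ at $T=1/2$. Let $T_*$ be the smallest zero in between. There $\Xi\to1/16$, and (B.5) gives $c_5\to-\infty$. This completes the proof of Theorem 3. ∎
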